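\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{On the Decision Tree Complexity of Multidimensional and Approximate Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searching an array for a known pattern is a basic task in text and image processing. We ask how many cells must be read in the worst case to decide whether the pattern occurs. For exact matching in strings, Rivest proved in 1977 that every pattern of length $m$ requires $n-m+1$ queries to a text of length $n$. His argument, and its refinement by He, Huang and Sun, rests on a linear recurrence that belongs to exact matching in one dimension.

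In this paper we prove Rivest's bound in every dimension: each $m_1\times\dots\times m_d$ pattern requires $\prod_i(n_i-m_i+1)$ queries to an $n_1\times\dots\times n_d$ text. An algorithm shows that this is best possible, even over the binary alphabet. The same bound holds for circular and jumbled matching. It also holds for approximate matching in the $\ell_1$ distance, which includes binary matching with $k$ mismatches, at every threshold at which large texts can avoid the pattern. The proof keeps the alternating sum of Rivest and Vuillemin and replaces the recurrence by a congruence between periodic texts.
\end{abstract}

\section{Introduction}
Multidimensional pattern matching asks whether a small array occurs as a block of consecutive cells in a large one. Bird~\cite{bird} and Baker~\cite{baker} solved the two-dimensional problem in linear time. Approximate versions, in which an occurrence may deviate from the pattern, are still being improved; see for instance~\cite{egs}. Running time, however, says little about how much of the text has to be looked at. On a random text, a large pattern can be searched for by reading only a tiny fraction of the cells~\cite{ku}. Is there a pattern for which some algorithm skips a constant fraction of the cells of \emph{every} text? For exact matching in strings, Rivest~\cite{rivest} showed that there is none. We settle the question for arrays of any dimension, and for approximate matching in the $\ell_1$ distance.

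\subsection{Notations and Previous Work}\label{sec:prelim}
The alphabet is $\Sigma=\{0,1,\dots,\sigma-1\}$ with $\sigma\ge2$. For a vector $m=(m_1,\dots,m_d)$ of positive integers, write $[m]=\prod_i\{0,\dots,m_i-1\}$. A \emph{pattern} is a map $p\colon B\to\Sigma$, where $B=[m]$, and we put $M=|B|$. A \emph{text} is a map $s\colon[n]\to\Sigma$, where we always assume $n_i\ge m_i$ for all $i$. The set of \emph{positions} is
\[
X=\prod_{i=1}^d\{0,\dots,n_i-m_i\},\qquad\text{so that}\qquad |X|=\prod_{i=1}^d(n_i-m_i+1).
\]
The \emph{window} of $s$ at $x\in X$ is the map $s_x\colon B\to\Sigma$ with $s_x(b)=s(x+b)$. The pattern \emph{occurs} at $x$ if $s_x=p$.

For a function $f\colon\Sigma^V\to\{0,1\}$, let $D(f)$ be the least worst-case number of cells of $V$ read by a deterministic algorithm for $f$. We write $D_p(n)$ for the complexity of deciding whether $p$ occurs in a text on $[n]$. For strings the following is known.

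\begin{theorem}[\cite{rivest}]\label{thm:rivest}
If $d=1$, then $D_p(n)\ge n-m+1$ for every pattern $p$.
\end{theorem}

Tuza~\cite{tuza} used an adversary to improve this bound for strings that have few approximate overlaps with themselves. He, Huang and Sun~\cite{hhs} gave a matching algorithm. They concluded that, for all but an $O(m^5\sigma^{-m/2})$ fraction of the strings $p$ of length $m$, one has $D_p(n)=n-(n\bmod c)$ for large $n$, where $c$ is the greatest common divisor of the periods of $p$.

The only one of these lower bound methods that applies to all patterns is algebraic. It goes back to Rivest and Vuillemin~\cite{rv}, and we state it in terms of degree. The \emph{degree} $\deg f$ of a real function on $\Sigma^V$ is the least $r$ such that $f$ is a sum of functions that each depend on at most $r$ cells. For $\sigma=2$ this is the usual polynomial degree~\cite{ns}.

\begin{definition}
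A \emph{cube} is a set $Q=\prod_{v\in V}Q_v\subseteq\Sigma^V$ with $|Q_v|\in\{1,2\}$ for all $v$. A cell $v$ is \emph{free} if $|Q_v|=2$, and $\dim Q$ is the number of free cells. For $s\in Q$, let $\wt(s)$ be the number of free cells at which $s$ takes the larger of the two letters. The \emph{alternating sum} of $f$ on $Q$ is
\[
A(f,Q)=\sum_{s\in Q}(-1)^{\wt(s)}f(s).
\]
\end{definition}

\begin{lemma}[cf.~\cite{rv,ns}]\label{lem:basic}
Let $f,g$ be real functions on $\Sigma^V$.
\begin{enumerate}
\item If $f$ is Boolean-valued, then $D(f)\ge\deg f$.
\item If $A(f,Q)\ne0$, then $\deg f\ge\dim Q$.
\item $\deg(fg)\le\deg f+\deg g$.
\item For any map $\pi\colon V\to V'$, the function $t\mapsto f(t\circ\pi)$ on $\Sigma^{V'}$ has degree at most $\deg f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $f$ as the sum of the indicators of the accepting leaves of an optimal decision tree. For (2), a function of fewer than $\dim Q$ cells ignores some free cell. Flipping that cell pairs off the terms of its alternating sum, which is therefore $0$. Parts (3) and (4) follow directly from the definition of degree.
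\end{proof}

For a binary string $p$, the alternating sum over the texts that avoid $p$ satisfies a linear recurrence of order $m$, obtained from the Knuth--Morris--Pratt automaton. He, Huang and Sun~\cite{hhs} showed that the nonzero coefficients of this recurrence correspond exactly to the periods of $p$. The trivial period $m$ contributes the constant coefficient $\pm1$. Hence the sum cannot vanish at $m$ consecutive lengths, and Theorem~\ref{thm:rivest} follows.

This argument has no direct analogue for $d\ge2$. An automaton that reads the text column by column has a number of states that grows with the height of the text, and the periods of $p$ no longer describe its recurrence. Confining the occurrences to separated strips reduces the problem to strings, but gives up the cells between the strips. Ben-Eliezer, Korman and Reichman~\cite{bkr} note that a linear lower bound carries over to higher dimensions, without specifying a constant. Sharp orders of growth are known on average: see K\"arkk\"ainen and Ukkonen~\cite{ku} for arrays, and Fredriksson, Navarro and Ukkonen~\cite{fnu} for rotations, mismatches and sums of absolute differences. To our knowledge, no worst-case bound with leading constant $1$ was known for all patterns, either in two dimensions or for strings with mismatches.

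\subsection{Our Contributions}
We prove that an algorithm must read at least as many cells as there are windows. The statement covers several matching problems at once.

\begin{definition}
A \emph{rearrangement} of $p$ is a pattern obtained by permuting the cells of $p$. Let $\cP$ be any set of rearrangements of $p$ with $p\in\cP$, and let $k\ge0$ be an integer. A text $s$ has a \emph{$k$-occurrence} of $\cP$ if there are $x\in X$ and $u\in\cP$ with
\[
\|s_x-u\|:=\sum_{b\in B}|s_x(b)-u(b)|\le k.
\]
Let $f_n(s)=1$ if $s$ has no $k$-occurrence of $\cP$, and $f_n(s)=0$ otherwise. Finally, put
\[
K(p)=\max_{a\in\Sigma}\sum_{b\in B}|p(b)-a|.
\]
\end{definition}

\begin{theorem}[Main]\label{thm:main}
For every dimension $d$, every alphabet, every pattern $p$ and every $\cP$ as above, the following hold.
\begin{enumerate}
\item If $k<K(p)$, then for every $n$,
\[
D(f_n)\ge\deg f_n\ge\prod_{i=1}^d(n_i-m_i+1).
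\]
\item If $k\ge K(p)$, then every text has a $k$-occurrence once $\min_i n_i$ is large enough, and so $D(f_n)=0$.
\end{enumerate}
\end{theorem}

Since $K(p)>0$, the choice $\cP=\{p\}$, $k=0$ gives $D_p(n)\ge\prod_i(n_i-m_i+1)$ for every pattern. Other choices of $\cP$ give the same bound for circular matching (all cyclic shifts of $p$), for jumbled matching (all rearrangements), and for matching a square pattern up to quarter turns and reflections.

For $\sigma=2$ the distance counts mismatches, and $K(p)$ is the number of occurrences in $p$ of its more frequent letter. So the theorem covers binary matching with $k$ mismatches for all $p$ and $k$. In the binary case, the degree bound also shows that an exact quantum algorithm needs $|X|/2$ queries whenever $k<K(p)$~\cite{bbcmw}.

The bound cannot be improved as a function of $m$ and $n$.

\begin{theorem}\label{thm:tight}
Suppose that $m_d\ge2\lceil\log_2(M/m_d)\rceil+3$. Then there is a binary pattern $p$ on $[m]$ such that
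\[
D_p(n)=\prod_{i=1}^d\bigl(n_i-(n_i\bmod m_i)\bigr)\qquad\text{for every }n.
\]
In particular, $D_p(n)=\prod_i(n_i-m_i+1)$ whenever $n_i\equiv-1\pmod{m_i}$ for all $i$.
\end{theorem}

In the plane, the hypothesis holds for all square patterns of side at least $11$.

From~\cite{rivest,hhs} we take the idea that the trivial period of the pattern prevents an alternating sum from vanishing. We apply it to periodic texts. On a torus of the same size as the pattern, a parity argument rules out cancellation. A congruence carries the nonzero sum to arbitrarily large tori. A large torus is then covered by copies of the given text, and this yields the exact bound at every size.

Section~\ref{sec:upper} proves Theorem~\ref{thm:tight}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:other} treats non-rectangular patterns, and mismatches over three or more letters. For the latter problem our result is partial: we get the full bound under additional conditions, and $(1-1/\sigma)|X|$ in general.

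\section{Upper Bounds}\label{sec:upper}
Throughout this section $\cP=\{p\}$ and $k=0$. We extend the algorithm of~\cite{hhs} for bifix-free strings to arrays.

\subsection{Cross-bifix-free Patterns}
A \emph{line} of $p$ is a string of length $m_d$ obtained by fixing the first $d-1$ coordinates. There are $M/m_d$ lines.

\begin{definition}
A pattern is \emph{cross-bifix-free} if its lines are pairwise distinct, and no nonempty proper prefix of a line is a suffix of a line (the same one or another).
\end{definition}

In other words, the lines form a non-overlapping code~\cite{blackburn}. A pattern whose letters are all distinct is cross-bifix-free. Binary examples come from a standard marker construction.

\begin{lemma}\label{lem:exist}
If $r=\lceil\log_2(M/m_d)\rceil$ and $m_d\ge2r+3$, then there is a binary cross-bifix-free pattern on $[m]$.
\end{lemma}
\begin{proof}
Take as lines $M/m_d$ distinct strings of the form $110\,c_10\,c_20\cdots c_r0$ with $c_j\in\{0,1\}$, padded with zeros to length $m_d$. Each line begins with $11$, contains $11$ nowhere else, and ends with $0$. So no nonempty proper prefix of a line is a suffix of a line.
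\end{proof}

Two copies of such a pattern can be told apart along any one line on which they meet.

\begin{lemma}\label{lem:unique}
Let $p$ be cross-bifix-free and let $v\in(x+B)\cap(y+B)$. Let $\ell$ be the line through $v$ parallel to the last axis. If $p(w-x)=p(w-y)$ for all $w\in\ell\cap(x+B)\cap(y+B)$, then $x=y$. In particular, distinct occurrences of $p$ are disjoint.
\end{lemma}
\begin{proof}
Assume $x_d\le y_d$. The common cells on $\ell$ spell a nonempty string of length $m_d-(y_d-x_d)$. This string is a suffix of a line in the copy of $p$ at $x$, and a prefix of a line in the copy at $y$. Hence $x_d=y_d$, and the two lines are equal as strings. Since the lines of $p$ are distinct, $v_i-x_i=v_i-y_i$ for all $i<d$.
\end{proof}

\subsection{The Exact Complexity}
Call a cell $v\in[n]$ an \emph{anchor} if $v_i\equiv-1\pmod{m_i}$ for all $i$. There are $\prod_i\lfloor n_i/m_i\rfloor$ anchors, and every window contains exactly one of them. Theorem~\ref{thm:tight} follows from Lemma~\ref{lem:exist} and the next lemma.

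\begin{lemma}\label{lem:exact}
If $p$ is cross-bifix-free, then $D_p(n)=M\prod_i\lfloor n_i/m_i\rfloor$.
\end{lemma}

\begin{figure}[h]
\centering
\fbox{\parbox{0.8\linewidth}{
\begin{algorithmic}[1]
\Require text $s$ on $[n]$, cross-bifix-free pattern $p$ on $B$
\Ensure whether $p$ occurs in $s$
\For{each anchor $v$}
  \State $C\gets\{x\in X: v\in x+B\}$, \ $R\gets\emptyset$
  \While{$C\neq\emptyset$ and some cell $w\notin R$ lies in $x+B$ for all $x\in C$}
    \State query $s(w)$, \ $R\gets R\cup\{w\}$
    \State $C\gets\{x\in C: p(w-x)=s(w)\}$
  \EndWhile
  \State \textbf{if} $C\neq\emptyset$ \textbf{then return} $true$
\EndFor
\State \Return $false$
\end{algorithmic}}}
\caption{Algorithm for cross-bifix-free patterns}
\label{fig:alg}
\end{figure}

\begin{proof}
For the upper bound, run the algorithm in Figure~\ref{fig:alg} and fix an anchor $v$. The set $C$ only shrinks. Any position that is still in $C$ just before the last query therefore has all the cells queried for $v$ in its window. So at most $M$ queries are made for $v$.

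A true occurrence is never removed from $C$, so the answer $false$ is always correct. Suppose that the while loop stops with $C\ne\emptyset$. Then every cell common to all windows of $C$ has been queried. Let $x,y\in C$ have the smallest and the largest last coordinate, and let $\ell$ be the line through $v$ parallel to the last axis. The cells of $\ell\cap(x+B)\cap(y+B)$ lie in all windows of $C$, so both copies of $p$ agree with $s$ on them. Lemma~\ref{lem:unique} gives $x=y$. Thus all members of $C$ have the same last coordinate, and the same argument applies to any two of them. So $C=\{x\}$, the whole window at $x$ has been read, and $p$ occurs at $x$.

For the lower bound, let $E_x$ be the indicator of an occurrence at $x$. Then
\begin{equation}\label{eq:expand}
f_n=\prod_{x\in X}(1-E_x)=\sum_{S\subseteq X}(-1)^{|S|}\prod_{x\in S}E_x .
\end{equation}
Let $U$ be the box $[n']$ with $n'_i=m_i\lfloor n_i/m_i\rfloor$. Let $s^*$ be the array on $U$ made of copies of $p$ placed at the positions $x$ with $m_i\mid x_i$ for all $i$. Choose a cube $Q$ whose free cells are exactly those of $U$, with $s^*(v)\in Q_v$ for $v\in U$.

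Consider a term of~\eqref{eq:expand} with nonzero alternating sum on $Q$. Its windows are pairwise disjoint by Lemma~\ref{lem:unique}, so there are at most as many of them as anchors, namely $|U|/M$. They also cover $U$, since otherwise the term ignores a free cell. Hence they partition $U$. Every line of $U$ in direction $i$ is then cut into intervals of length $m_i$, starting from $0$, so $S$ is the set of positions used for $s^*$. The corresponding product is the indicator of a single point of $Q$. Therefore $A(f_n,Q)=\pm1$, and Lemma~\ref{lem:basic} gives $D_p(n)\ge|U|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
For a general pattern, many terms of~\eqref{eq:expand} contribute to the alternating sum, and they may cancel. We therefore pass to periodic texts.

With Section~\ref{sec:other} in mind, we allow $B$ to be any nonempty subset of $[m]$, with $M=|B|$ and $X$ as before. Fix a set $\cF\subseteq\Sigma^B$ of \emph{forbidden windows}, and let $f_n(s)=1$ exactly when no window of $s$ lies in $\cF$.

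A \emph{lattice} is a subgroup $\Lambda\le\Z^d$ of finite index, and its \emph{torus} is $G=\Z^d/\Lambda$. An array $t\in\Sigma^G$ has a window $t_x\in\Sigma^B$ for each $x\in G$, given by $t_x(b)=t(x+b)$ with $b$ reduced modulo $\Lambda$. Let $f_\Lambda(t)=1$ if none of these windows lies in $\cF$, and $f_\Lambda(t)=0$ otherwise.

The proof rests on two lemmas. The first says that a single nonzero sum on a single torus gives a lower bound for texts of all sizes.

\begin{lemma}\label{lem:transfer}
Let $\cF$ be arbitrary, let $G=\Z^d/\Lambda$ be a torus, and let $Q\subseteq\Sigma^G$ be a cube with $A(f_\Lambda,Q)\ne0$. Then for every $n$,
\[
\deg f_n\ge\frac{\dim Q}{|G|}\,|X| .
\]
\end{lemma}

The second supplies such a sum.

\begin{lemma}\label{lem:nonzero}
Suppose that $B$ contains exactly one point of each coset of $\Lambda$. Let $\cF$ consist of the windows within distance $k$ of a member of $\cP$, where $k<K(p)$. Then there is a cube $Q\subseteq\Sigma^G$ with $\dim Q=|G|$ and $A(f_\Lambda,Q)\ne0$.
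\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), the box $B=[m]$ contains exactly one point of each coset of $\Lambda=m_1\Z\times\dots\times m_d\Z$. Lemmas~\ref{lem:nonzero} and~\ref{lem:transfer} give $\deg f_n\ge|X|$, and $D(f_n)\ge\deg f_n$ by Lemma~\ref{lem:basic}.

For (2), let $s$ be any text and put $N=\prod_i n_i$. For each $b\in B$, the set $X+b$ consists of $|X|$ of the $N$ cells. So the average of $|s(v)-p(b)|$ over $v\in X+b$ exceeds its average over $v\in[n]$ by at most $(\sigma-1)(1-|X|/N)$. Summing over $b$, we get
\[
\frac1{|X|}\sum_{x\in X}\|s_x-p\|
\le\frac1N\sum_{v\in[n]}\sum_{b\in B}|s(v)-p(b)|+M(\sigma-1)\Bigl(1-\frac{|X|}N\Bigr).
\]
The first term on the right is at most $K(p)\le k$. The second is less than $1$ when $\min_i n_i$ is large. Distances are integers, so some window is within distance $k$ of $p$.
\end{proof}

\subsection{Proofs of the Two Lemmas}
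The first proof combines two classical devices: counting orbits modulo a prime, as in~\cite{rv}, and a subadditivity argument in the manner of Fekete's lemma.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $q$ be an odd prime that does not divide the nonzero integer $A(f_\Lambda,Q)$. Put $G_q=\Z^d/q\Lambda$. We bound $\deg f_{q\Lambda}$ from below and from above.

\emph{From below.} Let $\pi\colon G_q\to G$ be the projection. Its kernel $H=\Lambda/q\Lambda$ has order $q^d$. Consider the cube
\[
Q'=\prod_{v\in G_q}Q_{\pi(v)},\qquad \dim Q'=q^d\dim Q .
\]
The group $H$ acts on $Q'$ by translating arrays. This action preserves $\wt$. It also preserves $f_{q\Lambda}$, since a translate of an array has the same set of windows. Every orbit has size a power of $q$, so only the fixed points contribute to $A(f_{q\Lambda},Q')$ modulo $q$.

The fixed points are the arrays $t\circ\pi$ with $t\in Q$. Such an array has the same set of windows as $t$. Its weight is $q^d\,\wt(t)$, which has the parity of $\wt(t)$. Therefore
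\begin{equation}\label{eq:cong}
A(f_{q\Lambda},Q')\equiv A(f_\Lambda,Q)\not\equiv0\pmod q .
\end{equation}
Lemma~\ref{lem:basic}(2) now gives
\begin{equation}\label{eq:below}
\deg f_{q\Lambda}\ge q^d\dim Q .
\end{equation}

\emph{From above.} Put $L_i=n_i-m_i+1$. The sets $y+X$ with $y\in L_1\Z\times\dots\times L_d\Z$ partition $\Z^d$. Let $F\subset\mathbb{R}^d$ be a half-open fundamental parallelepiped of $\Lambda$, and let $Y$ be the set of those $y$ for which $y+X$ meets $qF$. Every point of $\Z^d$ is congruent modulo $q\Lambda$ to a point of $qF$. Hence the sets $y+X$ with $y\in Y$ cover $G_q$.

The real boxes $y+\prod_i[0,L_i)$ with $y\in Y$ are disjoint and have volume $|X|$ each. They lie within a bounded distance of $qF$, whose volume is $q^d|G|$. Thus
\[
|Y|\,|X|\le q^d|G|+O(q^{d-1}),
\]
where the implied constant depends on $F$ and $n$ but not on $q$.

For $t\in\Sigma^{G_q}$ and $y\in Y$, define a text $t^y$ on $[n]$ by $t^y(v)=t(y+v)$, with $y+v$ reduced modulo $q\Lambda$. The windows of $t^y$ are the windows of $t$ at the positions in $y+X$. Since these positions cover $G_q$,
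\[
f_{q\Lambda}(t)=\prod_{y\in Y}f_n(t^y).
\]
By parts (3) and (4) of Lemma~\ref{lem:basic}, $\deg f_{q\Lambda}\le|Y|\deg f_n$. Together with~\eqref{eq:below}, this gives
\[
\deg f_n\ge\frac{q^d\dim Q}{q^d|G|+O(q^{d-1})}\,|X| .
\]
All sufficiently large primes $q$ are admissible. Letting $q\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonzero}]
Write $|t|$ for the sum of the letters of an array $t$. For $t\in\Sigma^G$ put
\[
\delta(t)=\min\{\|t_x-u\| : x\in G,\ u\in\cP\},
\]
so that $f_\Lambda(t)=1$ if and only if $\delta(t)>k$. By hypothesis $|G|=M$, and each window of $t$ reads every cell of $G$ exactly once. Hence $|t_x|=|t|$ for all $x$. Also $|u|=|p|$ for all $u\in\cP$. Since $|a-a'|\equiv a+a'\pmod 2$, we obtain
\begin{equation}\label{eq:parity}
\delta(t)\equiv|t|+|p|\pmod 2 .
\end{equation}

Call two arrays \emph{adjacent} if they differ in exactly one cell, and by $1$ in that cell. Their values of $\delta$ then differ by at most $1$, again because a window reads each cell once. Call an adjacent pair \emph{critical} if $f_\Lambda$ takes different values on its two members. In a critical pair, the member $t$ with $f_\Lambda(t)=1$ has $\delta(t)=k+1$. By~\eqref{eq:parity}, this member satisfies
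\begin{equation}\label{eq:critical}
|t|\equiv|p|+k+1\pmod 2 .
\end{equation}

A critical pair exists. Indeed, the array whose window at $0$ is $p$ has $\delta=0$. A constant array is equally far from all members of $\cP$, so a suitable constant array has $\delta=K(p)>k$. These two arrays are joined by a sequence of adjacent arrays, and $f_\Lambda$ changes somewhere along it.

Choose a cube $Q=\prod_{v\in G}\{a_v,a_v+1\}$ that contains a critical pair. This is possible because $\sigma\ge2$. It has dimension $M$, and $\wt(t)=|t|-\sum_v a_v$ on $Q$. Every $t\in Q$ is adjacent to exactly $M$ arrays of $Q$. Summing over the unordered adjacent pairs in $Q$, we get
\[
M\cdot A(f_\Lambda,Q)=\sum_{\{t,t'\}}\Bigl((-1)^{\wt(t)}f_\Lambda(t)+(-1)^{\wt(t')}f_\Lambda(t')\Bigr).
\]
A pair that is not critical contributes $0$. By~\eqref{eq:critical}, every critical pair contributes the same number, namely $(-1)^{|p|+k+1-\sum_v a_v}$. There is at least one critical pair in $Q$, so $A(f_\Lambda,Q)\ne0$.
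\end{proof}

\begin{remark}[Relation to the transition matrix]
Take exact matching of a binary string $p$, and let $T_p$ be the signed transition matrix of~\cite{hhs}. Closed walks that avoid the accepting state of the automaton correspond to periodic texts that avoid $p$. So the alternating sum on the torus $\Z/j\Z$ is $\operatorname{tr}T_p^j$. Lemma~\ref{lem:nonzero} then says that $\operatorname{tr}T_p^m\ne0$, and~\eqref{eq:cong} reads $\operatorname{tr}T_p^{qm}\equiv\operatorname{tr}T_p^m\pmod q$. Unlike the recurrence, these two statements keep their meaning when there is no automaton.
\end{remark}

\begin{remark}[Evasiveness on tori]
By~\eqref{eq:below}, each problem in Theorem~\ref{thm:main}(1) is evasive on the $qm_1\times\dots\times qm_d$ torus for all large primes $q$: in the worst case every cell must be read.
\end{remark}

\section{Other Shapes and Other Distances}\label{sec:other}
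Lemma~\ref{lem:transfer} holds for any set of forbidden windows, and its hypothesis is a finite computation. We give two further applications.

\subsection{Non-rectangular Patterns}
Let $B\subset\Z^d$ be a finite nonempty set with bounding box $[m]$, and let $p\colon B\to\Sigma$. We say that $B$ \emph{tiles} if its translates partition $\Z^d$ for some set of translation vectors. It \emph{tiles by a lattice} if these vectors can be chosen to form a lattice.

\begin{theorem}\label{thm:shape}
\leavevmode
\begin{enumerate}
\item If $B$ tiles by a lattice, then Theorem~\ref{thm:main} holds for all patterns of shape $B$.
\item If $B$ does not tile and the letters of $p$ are all distinct, then exact matching of $p$ has $\deg f_n<|X|$ once $\min_i n_i$ is large enough.
\end{enumerate}
\end{theorem}
\begin{proof}
Tiling by a lattice $\Lambda$ means that $B$ contains exactly one point of each coset of $\Lambda$. This is the only property of $B$ used in Section~\ref{sec:main}, so (1) follows.

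For (2), by compactness there is an $R$ such that no family of disjoint translates of $B$ covers a box with all sides equal to $R$. Distinct occurrences of $p$ are disjoint, because the letter in a common cell determines the position. So each nonzero term of~\eqref{eq:expand} ignores at least one cell in each of $\prod_i\lfloor n_i/R\rfloor$ disjoint boxes of side $R$. With $N=\prod_i n_i$ we get $\deg f_n\le(1-R^{-d}+o(1))N$, while $|X|=(1-o(1))N$.
\end{proof}

A \emph{polyomino} is a finite edge-connected set of cells of $\Z^2$ without holes. Wijshoff and van Leeuwen~\cite{wvl} proved that a polyomino which tiles the plane by translations also tiles it by a lattice. This gives a complete answer for the degree.

\begin{corollary}
Let $B$ be a polyomino. Exact matching has $\deg f_n\ge|X|$ for all alphabets, all patterns of shape $B$ and all $n$ if and only if $B$ tiles the plane by translations.
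\end{corollary}

\subsection{Mismatches over Larger Alphabets}
We return to $B=[m]$ and a single pattern $p$. Let $\cF$ consist of the windows that differ from $p$ in at most $k$ cells. For $\sigma\ge3$ the parity relation~\eqref{eq:parity} fails for this distance, and we use other cubes. Let $\rho$ and $\rho'$ be the smallest and the largest number of times that a letter of $\Sigma$ appears in $p$. Thus $0\le\rho\le M/\sigma$.

\begin{theorem}\label{thm:hamming}
If $k\ge M-\rho$, then $D(f_n)=0$ once $\min_i n_i$ is large enough. If $k<M-\rho$, then for every $n$,
\[
D(f_n)\ge(1-\rho/M)\,|X|\ge(1-1/\sigma)\,|X| .
\]
In the latter case $D(f_n)\ge|X|$ under any one of the following conditions:
\begin{enumerate}
\item $\rho=0$;
\item $k\ge M-\rho'$;
\item any two distinct arrays obtained from $p$ by cyclic shifts differ in more than $2k$ cells.
\end{enumerate}
\end{theorem}
\begin{proof}
Every constant window differs from $p$ in at most $M-\rho$ cells. So the first claim follows from the averaging argument for Theorem~\ref{thm:main}(2), with mismatches in place of absolute differences.

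Now let $k<M-\rho$ and $\Lambda=m_1\Z\times\dots\times m_d\Z$, and identify $p$ with an array on $G$. Let $a$ be a letter that appears $\rho$ times in $p$, and put $Q_v=\{a,p(v)\}$. This cube has dimension $M-\rho$. If $t\in Q$ differs from $p$ in $j$ cells, then every window of $t$ contains $\rho+j$ letters $a$. Hence every window has at least $j$ mismatches with $p$, and the window at $0$ has exactly $j$. Thus $f_\Lambda(t)=1$ if and only if $j>k$, and
\[
|A(f_\Lambda,Q)|=\Bigl|\sum_{j>k}(-1)^j\binom{M-\rho}{j}\Bigr|=\binom{M-\rho-1}{k}\ne0 .
\]
Lemma~\ref{lem:transfer} gives the general bound, and with it case (1).

In case (2), the constant window of a most frequent letter is forbidden, and that of $a$ is not. Apply Lemma~\ref{lem:transfer} to the one-cell torus $\Z^d/\Z^d$ and the cube formed by these two letters.

In case (3), let $C\subseteq\Sigma^G$ be the set of cyclic shifts of $p$. For $c\in C$, let $\beta_c$ be the indicator of the Hamming ball of radius $k$ around $c$. These balls are disjoint, so $f_\Lambda=1-\sum_{c\in C}\beta_c$. Choose a cube $Q=\prod_v\{a_v,a_v+1\}$ that contains $p$. If $c\notin Q$, then $c(v)\notin Q_v$ for some $v$. On $Q$ the function $\beta_c$ ignores this cell, so $A(\beta_c,Q)=0$. If $c\in Q$, then
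\[
A(\beta_c,Q)=(-1)^{\wt(c)}\sum_{j\le k}(-1)^j\binom Mj=(-1)^{\wt(c)+k}\binom{M-1}{k}\ne0,
\]
and $\wt(c)=|p|-\sum_v a_v$ does not depend on $c$. Since $A(1,Q)=0$ and $p\in C\cap Q$, we conclude that $A(f_\Lambda,Q)\ne0$. Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

Condition (3) is the typical situation when $k$ is not too large.

\begin{prop}
Let $\varepsilon>0$ and $2k\le(1-1/\sigma-\varepsilon)M$. Then $D(f_n)\ge|X|$ for every $n$, except for a fraction at most $Me^{-\varepsilon^2M/2}$ of the patterns on $[m]$.
\end{prop}
\begin{proof}
We have $k<(1-1/\sigma)M\le M-\rho$. Choose $p$ uniformly at random and fix a nonzero $x\in G$. The number $Z$ of cells in which $p$ differs from its shift by $x$ has mean $(1-1/\sigma)M$. Changing one cell of $p$ changes $Z$ by at most $2$. The bounded differences inequality~\cite{mcdiarmid} therefore gives
\[
\Pr[Z\le2k]\le\exp\Bigl(-\frac{2(\varepsilon M)^2}{4M}\Bigr)=e^{-\varepsilon^2M/2}.
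\]
A union bound over $x$ shows that condition (3) of Theorem~\ref{thm:hamming} fails with probability at most $Me^{-\varepsilon^2M/2}$.
\end{proof}

\section{Conclusions}
We have shown that Rivest's bound holds for every pattern in every dimension, and that it is attained. It remains true for any set of rearrangements of a pattern, and for approximate matching in the $\ell_1$ distance whenever large texts can avoid the pattern.

We have not proved the full bound for all patterns with mismatches over three or more letters. By Lemma~\ref{lem:transfer}, it would be enough to find one torus and one cube of full dimension with a nonzero alternating sum, for each $p$ and each $k<M-\rho$.

For $d\ge2$, our lower bound differs from the size of the text only by a boundary term. Lemma~\ref{lem:exact} determines this term for cross-bifix-free patterns. It would be interesting to know whether, as for strings, the periods determine it for almost all patterns.

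\begin{thebibliography}{99}

\bibitem{baker}
T.~P. Baker.
\newblock A technique for extending rapid exact-match string matching to arrays of more than one dimension.
\newblock {\em SIAM Journal on Computing}, 7(4):533--541, 1978.

\bibitem{bbcmw}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
\newblock Quantum lower bounds by polynomials.
\newblock {\em Journal of the ACM}, 48(4):778--797, 2001.

\bibitem{bkr}
O.~Ben-Eliezer, S.~Korman, and D.~Reichman.
\newblock Deleting and testing forbidden patterns in multi-dimensional arrays.
\newblock arXiv:1607.03961, 2016.

\bibitem{bird}
R.~S. Bird.
\newblock Two dimensional pattern matching.
\newblock {\em Information Processing Letters}, 6(5):168--170, 1977.

\bibitem{blackburn}
S.~R. Blackburn.
\newblock Non-overlapping codes.
\newblock {\em IEEE Transactions on Information Theory}, 61(9):4890--4894, 2015.

\bibitem{egs}
J.~Ellert, P.~Gawrychowski, A.~G\'orkiewicz, and T.~Starikovskaya.
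\newblock Faster two-dimensional pattern matching with $k$ mismatches.
\newblock arXiv:2410.22109, 2024.

\bibitem{fnu}
K.~Fredriksson, G.~Navarro, and E.~Ukkonen.
\newblock Sequential and indexed two-dimensional combinatorial template matching allowing rotations.
\newblock {\em Theoretical Computer Science}, 347:239--275, 2005.

\bibitem{hhs}
X.~He, N.~Huang, and X.~Sun.
\newblock On the decision tree complexity of string matching.
\newblock arXiv:1712.09738, 2017.

\bibitem{ku}
J.~K\"arkk\"ainen and E.~Ukkonen.
\newblock Two- and higher-dimensional pattern matching in optimal expected time.
\newblock {\em SIAM Journal on Computing}, 29(2):571--589, 1999.

\bibitem{mcdiarmid}
C.~McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{ns}
N.~Nisan and M.~Szegedy.
\newblock On the degree of Boolean functions as real polynomials.
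\newblock {\em Computational Complexity}, 4:301--313, 1994.

\bibitem{rivest}
R.~L. Rivest.
\newblock On the worst-case behavior of string-searching algorithms.
\newblock {\em SIAM Journal on Computing}, 6(4):669--674, 1977.

\bibitem{rv}
R.~L. Rivest and J.~Vuillemin.
\newblock A generalization and proof of the Aanderaa--Rosenberg conjecture.
\newblock In {\em Proceedings of the Seventh Annual ACM Symposium on Theory of Computing}, pages 6--11, 1975.

\bibitem{tuza}
Z.~Tuza.
\newblock Worst-case behavior of string-searching algorithms.
\newblock {\em Journal of Statistical Planning and Inference}, 6(1):99--103, 1982.

\bibitem{wvl}
H.~A.~G. Wijshoff and J.~van Leeuwen.
\newblock Arbitrary versus periodic storage schemes and tessellations of the plane using one type of polyomino.
\newblock {\em Information and Control}, 62(1):1--25, 1984.

\end{thebibliography}
\end{document}
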